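# Rational and algebraic codimension series via normalized trace algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The codimension series of a PI-algebra is the generating function of its codimensions. We decide, for every associative PI-algebra in characteristic zero, whether this series is rational, algebraic or transcendental. It is rational precisely when the variety of the algebra omits two specific algebras, and algebraic precisely when it omits six. In particular, we confirm conjectures of Regev and of Boumova and Drensky. The proof filters free algebras by modules over trace algebras, whose growth we control by Dold–Kan normalization.

## 1. Introduction

Introduced by Regev in 1972 [Reg72], the codimension $c_n(A)$ of an associative PI-algebra $A$ is the dimension of the space of multilinear polynomials of degree $n$ modulo the identities of $A$. In characteristic zero, Giambruno and Zaicev show that its exponential growth rate is an integer [GZ99]. Berele and Regev determine the form of the asymptotics for unital algebras [BR08, Ber08].

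Much less is known about the *codimension series*
$$c(A,z)=\sum_{n\ge1}c_n(A)z^n .$$
It is rational for the Grassmann algebra $\mathcal G$, and algebraic but not rational for $M_2$ and $\mathcal G\otimes\mathcal G$. For the matrix algebra $M_k$ with odd $k\ge3$ it is not algebraic, and Regev conjectured the same for even $k\ge4$; see [BkR87] and the account in [BD13]. Boumova and Drensky show that products of T-ideals preserve rationality, and preserve algebraicity if one factor has a rational series. They conjecture that two factors equal to the T-ideal of $M_2$ or $\mathcal G\otimes\mathcal G$ destroy algebraicity [BD13, Conjecture 15].

Classical Dold–Kan normalization derives a rank formula from an action of the simplicial operators; see Warg [War26] for a version that needs only the maximum-preserving ones. The multilinear polynomials of a unital algebra carry such an action, and the rank formula becomes the classical relation between ordinary and proper codimensions. In general they do not. However, the action is always present on the trace algebras of semisimple superalgebras, where it gives a growth estimate (Proposition 3.4). In this article we combine this estimate with Kemer's structure theory to determine the nature of every codimension series.

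### 1.1. Main results

Let $M_{a,b}(\mathcal G)$ be the algebra of block matrices with diagonal blocks of sizes $a,b$ over $\mathcal G_0$ and off-diagonal blocks over $\mathcal G_1$. Let $\mathrm{UT}(P,P')$ be an algebra with T-ideal $\mathrm{Id}(P)\,\mathrm{Id}(P')$. Put
$$\mathcal F_0=\{M_2,\ M_{1,1}(\mathcal G)\},\qquad \mathcal F_1=\{M_3,\ M_{2,1}(\mathcal G)\}\cup\{\mathrm{UT}(P,P'):P,P'\in\mathcal F_0\}.$$

**Theorem 6.3.** *Let $A$ be an associative PI-algebra over a field of characteristic zero, with or without unit.*

1. *The series $c(A,z)$ is rational if and only if $\operatorname{var}(A)$ contains no member of $\mathcal F_0$.*
2. *It is algebraic if and only if $\operatorname{var}(A)$ contains no member of $\mathcal F_1$.*

Both conjectures follow, and so does the algebraicity of $c(M_2(\mathcal G),z)$; see Corollary 6.4. For algebras with explicitly known asymptotics, transcendence comes down to a criterion of Flajolet. The difficulty in general is that no formula is available, and that the transcendental part of the series may lie beneath algebraic terms of larger exponent.

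We attach a *rank* to each semisimple superalgebra and proceed as follows.

- In rank at most one, we write the series as the constant term of a rational function in one auxiliary variable (Section 4).
- In general, we show that a contribution of rank $m$ enters the leading asymptotic constant with a factor $\pi^{-m/2}$ and a positive algebraic coefficient (Section 5). This is where normalization is used.

The filtration of Section 3.3 adapts constructions of Belov [Bel97], Aljadeff and Kanel-Belov [AB12] and Procesi [Pro16], which rest on the trace absorption of Razmyslov, Zubrilin and Kemer. Comparing codimensions with invariants goes back to Regev [Reg84]; see also [KS13, AJK17]. Passing to super Hilbert series follows Berele [Ber08], and a related use of Weyl integration appears in [SS18].

## 2. Preliminaries

Codimensions and inclusions of T-ideals are unaffected by field extensions, and every T-ideal is defined over a countable subfield. We therefore work over $\mathbb C$. All varieties are generated by PI-algebras. A sequence is *negligible* if it is $O(n^{-C})$ for every $C$.

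### 2.1. Normalization

**Proposition 2.1** ([DP61], [War26, Section 4]). *Let $X$ be a simplicial vector space with finite dimensional terms and faces $\partial_i$. The Dold–Puppe projector $(\mathrm{id}-\delta_0\sigma_0)\cdots(\mathrm{id}-\delta_{n-1}\sigma_{n-1})$ acts on $X_n$ with image $N_n=\bigcap_{i<n}\ker\partial_i$, and*
$$\dim X_n=\sum_{j=0}^n\binom nj\dim N_j .$$

**Lemma 2.2.** *Let $d\ge1$. If $\dim N_j\le C(d-1)^j$ for all $j$ and $\dim X_n\ge n^{-C}d^n$ for large $n$, then $\dim X_{n+1}/\dim X_n\to d$.*

*Proof.* Apply the rank formula to $X_n$ and $X_{n+1}$. By Hoeffding's inequality, the terms with $|j-n(d-1)/d|>n^{2/3}$ are negligible after division by $d^n$. For the others, $\binom{n+1}j/\binom nj=(n+1)/(n+1-j)$ tends uniformly to $d$. ∎

### 2.2. Superalgebras

A superalgebra is a $\mathbb Z/2$-graded associative algebra $B$. Its Grassmann envelope is $\mathcal G(B)=\mathcal G_0\otimes B_0\oplus\mathcal G_1\otimes B_1$. If $B$ is finite dimensional, then $B=E\oplus J$, where $J$ is the radical and $E$ is a semisimple graded subalgebra. The simple components of $E$ are of the form $M_{a,b}$ or $Q(a)=M_a\otimes\mathbb C[c]/(c^2-1)$ with $c$ odd. We write $t(b)$ for the trace of left multiplication by $b$ on $B/J$.

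**Definition 2.3.** The *type* of $E$ is $(\dim E_0,\dim E_1)$. Let $\operatorname{Inn}E$ be the connected reductive group of conjugations by even units. The *rank* $\operatorname{rk}E$ is the rank of this group. It is additive over simple components, with $\operatorname{rk}M_{a,b}=a+b-1$ and $\operatorname{rk}Q(a)=a-1$.

**Remark 2.4.** Let $E^{\rm nc}$ be the ideal generated by the ordinary commutators. Then $\operatorname{rk}E=0$ if and only if $E^{\rm nc}=0$. Likewise, $\operatorname{rk}E\le1$ if and only if $E^{\rm nc}$ is one of $0$, $M_{2,0}$, $M_{1,1}$, $Q(2)$. Equivalently, $E^{\rm nc}$ does not contain three orthogonal nonzero even idempotents. Both conditions pass to semisimple graded subalgebras.

**Definition 2.5.** Let $B=E\oplus J$ with $E$ of type $(k,l)$, and let $s\geq0$ be minimal with $J^{s+1}=0$. An *$m$-Kemer polynomial* is a multilinear graded polynomial which alternates in each of the following disjoint sets:

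- $m$ *small* sets of $k$ even variables and $m$ small sets of $l$ odd variables;
- $s$ *big* sets, each consisting of $k+1$ even or of $l+1$ odd variables.

We call $B$ *basic* if, for every $m$, some $m$-Kemer polynomial is not an identity of $B$. We say that $E$ *occurs* in a variety $\mathcal V$ if it is the semisimple part of a basic $B$ with $\mathcal G(B)\in\mathcal V$.

**Lemma 2.6.** *Let $g$ be an $m$-Kemer polynomial for $B$, and let $X$ be the union of an even and an odd small set. For even $b$, put $\delta^X_bg=\sum_{x\in X}g|_{x\mapsto bx}$. Then $\delta^X_bg=t(b)\,g$ on $B$. If $B$ is basic, its simple components can be ordered so that $E^1JE^2\cdots JE^q\neq0$.*

*Proof.* Evaluate $g$ on a basis adapted to $E\oplus J$. A nonzero value requires an element of $J$ in each big set, so all other arguments lie in $E$. Hence $g$ depends on $X$ only through the line $\Lambda^kE_0\otimes\Lambda^lE_1$, on which $\delta_b^X$ acts by $t(b)$. Moreover, a nonzero value involves a basis of $E_0$. Some nonzero monomial therefore meets every simple component. ∎

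We use the following results.

**Theorem 2.7.**

1. (Kemer [Kem91]; see [AB10, AB12].) *A finitely generated PI superalgebra has the same graded identities as a finite product of basic superalgebras. The ideals of graded identities of PI superalgebras satisfy the ascending chain condition.*
2. (Kemer, ibid.) *Every variety $\mathcal V$ is generated by $\mathcal G(B_1),\dots,\mathcal G(B_p)$ for some basic $B_i=E_i\oplus J_i$.*
3. (Giambruno–Zaicev [GZ99].) *If $d=\max\dim E_i\ge1$ in (2), then $n^{-C}d^n\le c_n(\mathcal V)\le n^Cd^n$ for some $C$ and all large $n$.*

We call $d$ the exponent of $\mathcal V$. By (3), every $E$ occurring in $\mathcal V$ has $\dim E\le d$.

### 2.3. Free superalgebras

**Construction 2.8.** Let $P_n$ be the $S_n$-module of multilinear polynomials modulo the identities of $\mathcal V$, and let $m_\lambda$ be its multiplicities. Thus $c_n=\sum_{\lambda\vdash n}m_\lambda f^\lambda$, where $f^\lambda$ counts standard tableaux. For a finite dimensional super vector space $V$ put
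$$F(V)=\bigoplus_{n\ge1}P_n\otimes_{S_n}V^{\otimes n},$$
where $S_n$ acts with Koszul signs. This is a quotient of the free nonunital algebra $\mathbb C\langle V\rangle$. It is free on $V$ among the superalgebras $B$ with $\mathcal G(B)\in\mathcal V$.

Let $H=GL(V_0)\times GL(V_1)$, with maximal unipotent subgroup $U$. We write $(\alpha,\beta)$ for the irreducible module $S_\alpha V_0\otimes S_\beta V_1$. The character of $F(V)$ is $\sum_\lambda m_\lambda hs_\lambda(x|y)$, where $hs_\lambda=\sum c^\lambda_{\alpha\beta'}s_\alpha(x)s_\beta(y)$ is the hook Schur function.

**Theorem 2.9.**

1. (Amitsur–Regev [AR82].) *There is an $h$ such that $m_\lambda=0$ unless $\lambda_{h+1}\le h$.*
2. (Berele–Regev [BR87].) *Let $V=\mathbb C^{r|l}$. Then $hs_\lambda=0$ if $\lambda_{r+1}>l$. If $\lambda_{r+1}\le l\le\lambda_r$, then*
$$hs_\lambda=s_\alpha(x)s_\beta(y)\prod_{i,j}(1+y_j/x_i),\qquad \alpha=(\lambda_1,\dots,\lambda_r),\quad\beta_j=\lambda'_j-r .$$

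**Lemma 2.10.** *Let $\mathcal V$ be generated by $\mathcal G(B_1),\dots,\mathcal G(B_p)$ with $B_i=E_i\oplus J_i$ finite dimensional. Let $B$ be a finitely generated superalgebra with $\mathcal G(B)\in\mathcal V$. There are finite dimensional superalgebras $B_i'$ with semisimple parts $E_i$ whose common graded identities hold in $B$. In particular, $F(V)$ is a PI-algebra.*

*Proof.* We may assume $B=F(V)$. Evaluation with Koszul signs embeds $P_n$ in $\prod_i\operatorname{Hom}(B_i^{\otimes n},B_i)$. Applying $-\otimes_{S_n}V^{\otimes n}$ embeds $F(V)$ in the product of the graded tensor products $C_i\,\hat\otimes\, B_i$, where $C_i$ is the free supercommutative algebra on $V\otimes B_i^*$. Now $C_i$ is a polynomial ring tensored with a finite dimensional exterior algebra $\Lambda_i$. Take $B_i'=\Lambda_i\,\hat\otimes\, B_i$. ∎

## 3. Trace algebras

### 3.1. Finiteness

**Definition 3.1.** A *trace* on a semisimple superalgebra $E$ is a linear form $t$ which vanishes on $E_1$, satisfies $t(ab)=t(ba)$, and takes positive integer values on nonzero even idempotents. Unless stated otherwise, we use the regular trace of Section 2.2.

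Let $S_E$ be the ring of polynomial functions on the space $\operatorname{Hom}(V,E)$ of even maps. We identify such maps with homomorphisms $\rho\colon\mathbb C\langle V\rangle\to E$. The *trace algebra* $T_E\subseteq S_E$ is the unital subalgebra generated by the functions $t(w)\colon\rho\mapsto t(\rho(w))$ for all words $w$.

The form $t(ab)$ is nondegenerate on $E_0$ and on $E_1$, since its radical is a graded ideal without nonzero even idempotents. An even derivation $D$ of $\mathbb C\langle V\rangle$ acts on $S_E$ as the vector field $\rho\mapsto\rho\circ D|_V$, and $D\,t(w)=t(Dw)$.

**Lemma 3.2.**

1. *The algebra $T_E$ is finitely generated, and $S_E^{\operatorname{Inn}E}$ is a finite $T_E$-module. In particular, every closed point of $\operatorname{Spec}T_E$ comes from some $\rho$.*
2. *Suppose $\rho$ maps onto $(E,t)$ and $\rho'$ maps to $(E',t')$, with $t\rho=t'\rho'$. Then $\ker\rho'\subseteq\ker\rho$.*

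*Proof.* By Hilbert's criterion [DK15], for (1) it suffices to show that any $\rho$ with $t\rho=0$ lies in the null cone. The even elements of $\mathfrak n=\operatorname{im}\rho$ are nilpotent, so the graded algebra $\mathfrak n$ is nilpotent. Choose orthogonal even idempotents $e_0,e_1,\dots$ with sum $1$ and $\mathfrak n^jE=\sum_{i\ge j}e_iE$. Then $e_i\mathfrak ne_j=0$ for $i\le j$. Conjugation by $\sum\varepsilon^ie_i$ thus contracts $\rho$ to zero as $\varepsilon\to0$.

For (2), if $\rho'(a)=0$, then $t(\rho(a)\rho(b))=0$ for all $b$, and so $\rho(a)=0$. ∎

### 3.2. Normalization of the trace algebra

Let $E$ have type $(k,l)$ and dimension $d\ge1$, and suppose $\dim V_0\ge k$ and $\dim V_1\ge l$. A *weight* is a pair $\xi=(\mu,\nu)\in\mathbb N^k\times\mathbb N^l$ of partitions. By Cauchy's formula, the algebra $T_E^U$ of highest weight vectors is graded by weights. For $|\xi|=n$ put
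$$p(\xi)=d^{-n}\binom n{|\mu|}f^\mu f^\nu .$$

Choose bases $(v_i)$ of $V_0$ and $(v'_i)$ of $V_1$. The leading principal minors of the matrices $(t(v_iv_j))_{i,j\le k}$ and $(t(v'_iv'_j))_{i,j\le l}$ are nonzero elements of $T_E^U$. Their product $\theta$ has weight $2(k,\dots,1;\,l,\dots,1)$.

**Construction 3.3.** Let $T_n\subseteq\operatorname{Hom}(E^{\otimes n},\mathbb C)$ be the multilinear part of the trace algebra. It is spanned by the products of traces of words which use every argument once, each argument being first projected to its even or its odd part. Put $u_n(E)=d^{-n}\dim T_n$. Schur–Weyl duality gives
$$u_n(E)=\sum_{|\xi|=n}\dim(T_E^U)_\xi\;p(\xi).\tag{3.1}$$

The spaces $\operatorname{Hom}(E^{\otimes(n+1)},\mathbb C)$ form a simplicial vector space. The face $\partial_i$ inserts $1$ as the $i$-th argument, and the degeneracies multiply adjacent arguments. Both operations preserve products of traces, so $X_n=T_{n+1}$ is a simplicial subspace.

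**Proposition 3.4.** *We have $u_n(E)\ge n^{-C}$ for some $C$ and all large $n$, and $u_{n+1}(E)/u_n(E)\to1$.*

*Proof.* By Proposition 2.1, $\dim T_n$ is nondecreasing. The $j$-th power of the product of the two full determinants above has weight $(2j,\dots,2j)$. By (3.1) and Stirling's formula, $u_{2dj}$ is bounded below by a negative power of $j$. Together these prove the first claim.

A normalized form in $N_j$ vanishes whenever one of its first $j$ arguments is $1$. Hence $\dim N_j\le d(d-1)^j$, and Lemma 2.2 applies. ∎

### 3.3. Filtering the free superalgebra

**Theorem 3.5.** *For every $V$, the algebra $F(V)$ has a finite $H$-stable filtration with finite dimensional top factor. Each of the other factors, called a* piece, *is a finitely generated torsion-free $T_E$-module for some nonzero $E$ occurring in $\mathcal V$. The group $H$ and the even derivations of $\mathbb C\langle V\rangle$ act on each piece compatibly with their action on $T_E$.*

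*Proof.* Let $F'$ be a quotient of $F(V)$ by a fully invariant ideal. By Theorem 2.7(1), it has the graded identities of a product of basic superalgebras $B_i=E_i\oplus J_i$, and $\mathcal G(B_i)\in\mathcal V$. Generic evaluation embeds $F'$ in $\prod_iS_i\otimes B_i$, where $S_i$ is the ring of functions on $\operatorname{Hom}(V,B_i)$. If all $E_i$ vanish, then $F'$ is finite dimensional.

Otherwise, choose a type $(k,l)$ of maximal dimension among the $E_i$. Let $s$ be maximal among the factors of this type, and number the factors with parameters $(k,l,s)$ as $B_1,\dots,B_q$. Take $m$ larger than all nilpotency indices. Let $I\ne0$ be the ideal of $F'$ generated by the values of the $m$-Kemer polynomials for these parameters.

The ideal $I$ vanishes on the other factors. Indeed, a factor of another type needs a radical element in each of $m$ small sets. A factor of the same type with smaller $s$ needs one in each big set.

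By Lemma 2.6, $I$ is stable under multiplication by the tuple $(t_1(w),\dots,t_q(w))$ for every word $w$. Let $I_j\subseteq I$ consist of the elements whose first $j$ components vanish. Then $I_{j-1}/I_j$ is a $T_{E_j}$-submodule of $S_j\otimes B_j$, stable under $H$ and under derivations. In particular, it is torsion-free.

Let $\chi_w$ be the characteristic polynomial of a word $w$ acting on $E_j$. It has coefficients in $T_{E_j}$, and $w\chi_w(w)\in S_j\otimes J_j$ is nilpotent. So all words are integral over $T_{E_j}$. By Shirshov's height theorem, the $T_{E_j}$-span of the image of $F'$ is a finite module. Hence so is $I_{j-1}/I_j$.

Start with $F'=F(V)$ and repeat the construction with $F'/I$. The ideal of graded identities grows strictly at each step, so the process stops. ∎

## 4. Rank at most one

### 4.1. The character of the free superalgebra

**Lemma 4.1.** *Let $\mathfrak p\subset T_E$ be a prime ideal stable under all even derivations. Then $T_E/\mathfrak p=T_{E'}$ for a semisimple graded subalgebra $E'\subseteq E$, possibly zero, with the restricted trace. Moreover, $E'$ can be chosen so that $T_{E'}\subseteq S_{E'}^\Gamma$ is finite and birational, where $\Gamma=\operatorname{Aut}(E',t)$.*

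*Proof.* Every closed point of $Z=\operatorname{Spec}T_E/\mathfrak p$ comes from some $\rho$. Projecting $\operatorname{im}\rho$ onto a graded Wedderburn complement of its radical does not change traces. So we may assume that $E'=\operatorname{im}\rho$ is semisimple.

The vector fields of the derivations are tangent to $\operatorname{Hom}(V,E')$ and span its tangent space at $\rho$. Every element of $\mathfrak p$ therefore vanishes to infinite order at $\rho$, and hence on all of $\operatorname{Hom}(V,E')$. Thus $Z$ is a union of closed subvarieties $\operatorname{Spec}T_{E'}$. Only finitely many pairs $(E',t)$ arise up to isomorphism, so $Z$ equals one of these subvarieties.

For this $E'$, the surjective maps $\rho$ form a dense open set. By Lemma 3.2(2), any $\rho'\in\operatorname{Hom}(V,E')$ with the same traces as a surjective $\rho$ lies in its $\Gamma$-orbit. The extension is finite by Lemma 3.2(1), and consequently has degree one. ∎

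Call a power series in $x,y$ *separable* over a field $K$ if it is a finite sum of products of rational series over $K$, each involving a single variable.

**Proposition 4.2.** *If every $E$ occurring in $\mathcal V$ has rank zero, then the character of $F(V)$ is separable over $\mathbb C$. If every such $E$ has rank at most one, then the character is the constant term in $q$ of a series over $\mathbb C[q^{\pm1}]$ which is separable over $\mathbb C(q)$.*

*Proof.* By Theorem 3.5, it suffices to treat finitely generated $T_E$-modules $M$ with compatible actions of the derivations and of $H$, the latter being polynomial. We allow arbitrary traces on $E$ and induct on the dimension of the support of $M$.

The annihilator of $M$ is stable under $H$ and the derivations. So are its minimal primes, since $H$ is connected and the characteristic is zero [Dix96, 3.3.3]. Multiplying $M$ successively by these primes gives a finite stable filtration. By Lemma 4.1, we may thus assume that $M$ is a $T_{E'}$-module, where $\dim T_{E'}$ is at most the dimension of the original support. Remark 2.4 shows that $E'$ satisfies the same bound on the rank.

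Put $\widetilde M=S_{E'}\otimes_{T_{E'}}M$. By birationality, the kernel and cokernel of
$$M\to S_{E'}^\Gamma\otimes_{T_{E'}}M=\widetilde M^\Gamma$$
have smaller support. They inherit both actions, so it remains to treat $\widetilde M^\Gamma$.

The module $\widetilde M$ has a finite $\Gamma\times H$-equivariant free resolution over the polynomial ring $S_{E'}$. The character of $\widetilde M^\Gamma$ is therefore
$$\int_{\Gamma_c}\frac{R(\gamma,x,y)\;d\gamma}{\prod_i\det(1-x_i\gamma\mid E_0'^*)\prod_j\det(1-y_j\gamma\mid E_1'^*)} .$$
Here $\Gamma_c$ is a maximal compact subgroup, and $R$ is a polynomial whose coefficients are virtual characters of $\Gamma$. The integrand is separable.

In rank zero, $\Gamma$ is finite and we are done. In rank one, $\Gamma_c$ is the product of a finite group with one of $SO(3)$, $SO(2)$, $O(2)$. Parametrize the circles by $q$, and use Weyl's integration formula for $SO(3)$. The integral becomes a constant term of the stated form. ∎

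### 4.2. Recovering the codimensions

**Lemma 4.3.** *Let $V=\mathbb C^{h|h}$ with $h$ as in Theorem 2.9. For every field $K\supseteq\mathbb Q$ there is a linear map $\mathcal L\colon K[[x,y]]\to K[[z]]$ with the following properties.*

1. *Each coefficient of $\mathcal L\Phi$ is a fixed finite rational combination of coefficients of $\Phi$.*
2. *It sends the character of $F(V)$ to $c(\mathcal V,z)$.*
3. *It sends separable series to rational series.*

*Proof.* For $1\le r\le h$ and $a,b\in\mathbb N^r$ put
$$M_r(a,b)=\sum_{\sigma\in S_r}\operatorname{sgn}\sigma\sum_{0\le j_i\le b_{\sigma(i)}}(-1)^{|j|}\Big[\prod_{i\le r}x_i^{a_i+1+j_i}\,y_{\sigma(i)}^{\,b_{\sigma(i)}-j_i}\Big]\Phi ,$$
where the brackets denote a coefficient. Let $\mathcal L\Phi$ be the ordinary generating function of the sequence whose exponential generating function is
$$\sum_{r=1}^h\frac1{r!}\sum_{a,b\in\mathbb N^r}M_r(a,b)\prod_{i=1}^r\int_0^z\frac{s^{a_i+b_i}}{a_i!\,b_i!}\,ds.\tag{4.1}$$
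Property (1) is clear.

For (2), write $\lambda=(a|b)$ in Frobenius notation. Giambelli's formula [Mac95, I.3, Example 9] reads
$$s_\lambda=\det\big(s_{(a_i|b_j)}\big),\qquad s_{(a|b)}=\sum_j(-1)^jh_{a+1+j}\,e_{b-j}.$$
If $\Phi$ is the character of $F(V)$, then $[x^\alpha y^\beta]\Phi=\langle\sum m_\lambda s_\lambda,\,h_\alpha e_\beta\rangle$. Hence $M_r$ is alternating in $a$ and in $b$, and equals $m_{(a|b)}$ on strictly decreasing tuples. Giambelli's formula also gives
$$\frac{f^\lambda}{|\lambda|!}=\det\Big(\frac1{a_i!\,b_j!\,(a_i+b_j+1)}\Big).$$
So (4.1) equals $\sum c_nz^n/n!$.

For (3), call a sequence *recurrent* if its generating function is rational. The shifts of a recurrent sequence $\phi$ span a finite dimensional space. Thus $\phi(a+1+j)$ is a finite sum of products $\phi_1(a)\phi_2(j)$ of recurrent sequences. Convolutions of recurrent sequences are again recurrent. It follows that, for separable $\Phi$, the function $M_r(a,b)$ is a finite sum of products $\prod_i\phi_i(a_i)\psi_i(b_i)$ of recurrent sequences.

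The exponential generating functions of recurrent sequences are precisely the exponential polynomials, with exponents in $\overline K$. These are closed under products and integration. Hence (4.1) is an exponential polynomial. ∎

**Theorem 4.4.** *If every $E$ occurring in $\mathcal V$ has rank zero, then $c(\mathcal V,z)$ is rational. If every such $E$ has rank at most one, then $c(\mathcal V,z)$ is algebraic.*

*Proof.* Combine Proposition 4.2 and Lemma 4.3. In the second case, $c(\mathcal V,z)$ is the constant term in $q$ of a series in $\mathbb C[q^{\pm1}][[z]]$ which is rational in $q$ and $z$. After a monomial substitution, it is the diagonal of a rational power series in two variables. Such diagonals are algebraic [Sta99, Theorem 6.3.3]. ∎

## 5. The leading constant

### 5.1. Modules over the trace algebra

We keep the notation of Section 3.2.

**Notation 5.1.** The *gap* of a weight $\xi=(\mu,\nu)$ is the least difference of consecutive parts of $\mu$ or of $\nu$. It is $\infty$ if there are no such differences. Call $\xi$ *central* if all its coordinates are within $n^{2/3}$ of $n/d$, where $n=|\xi|$.

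The number $p(\xi)$ is at most a multinomial probability. So noncentral weights contribute negligibly to $\sum_{|\xi|=n}a(\xi)p(\xi)$ whenever $a$ is polynomially bounded. All estimates below are uniform for coordinates $n/d+O(n^{2/3})$, and bounded shifts of the central range are harmless.

Put $\ell=\xi+(k-1,\dots,0;\,l-1,\dots,0)$. Let $\Delta(\xi)=\prod(\ell_i-\ell_j)$, taken over $i<j$ in the same block. Then $p(\xi)=d^{-n}\,n!\,\Delta(\xi)/\prod\ell_i!$. For fixed $\omega\in\mathbb Z^d$ and central $\xi$ such that $\xi+\omega$ is a weight, we obtain
$$\frac{p(\xi+\omega)}{p(\xi)}=(1+o(1))\frac{\Delta(\xi+\omega)}{\Delta(\xi)}.\tag{5.1}$$
The last quotient is bounded above and below, and tends to $1$ as the gap of $\xi$ tends to infinity. It is at least $1$ if $\omega$ is itself a weight.

We also use that $U$-invariants preserve finite generation of $H$-algebras and of equivariant modules over them [Gro97].

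**Proposition 5.2.** *Let $M$ be a finitely generated torsion-free $T_E^U$-module of rank $e\geq1$, graded by weights. For every fixed $C\ge0$,*
$$\sum_{|\xi|=n,\ \operatorname{gap}\xi\ge C}\dim M_\xi\;p(\xi)\sim e\,u_n(E).$$

*Proof.* Choose homogeneous elements of $M$, of weights $\omega_1,\dots,\omega_e$, which form a basis over the fraction field. Multiplying them by a power of $\theta$, we may assume $\operatorname{gap}\omega_i\ge C$. They span a free submodule $M'$.

Choose a nonzero homogeneous $g\in T_E^U$ with $gM\subseteq M'$, and let $\omega$ be its weight. Multiplying $g$ by a power of $\theta$, we may assume that every $\omega-\omega_i$ is a weight. Then
$$\sum_i\dim(T_E^U)_{\xi-\omega_i}\le\dim M_\xi\le\sum_i\dim(T_E^U)_{\xi+\omega-\omega_i},$$
and the left side vanishes unless $\operatorname{gap}\xi\ge C$.

By (3.1) and (5.1), up to negligible terms the sum in the statement lies between
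$$(1-o(1))\sum_iu_{n-|\omega_i|}\qquad\text{and}\qquad(1+o(1))\sum_iu_{n+|\omega-\omega_i|}.$$
By Proposition 3.4, both bounds are asymptotic to $e\,u_n$. ∎

**Corollary 5.3.** *We have $u_n(E)\sim a\,\pi^{-m/2}n^{-g/2}$, where $m=\operatorname{rk}E$, $g=\dim\operatorname{Inn}E$, and $a$ is a positive algebraic number.*

*Proof.* Apply Proposition 5.2 to the $U$-invariants of $S_E^{\operatorname{Inn}E}$. It shows that $u_n$ is asymptotic to a positive rational multiple of
$$d^{-n}\dim(E^{\otimes n})^{\operatorname{Inn}E}=\int(\chi/d)^n .$$
Here $\chi$ is the character of $E$, and the integral is over a maximal compact subgroup.

The representation $E$ is faithful and self-dual, and it contains the fixed vector $1$. So $|\chi|=d$ only at the identity. On a maximal torus $\mathbb R^m/2\pi\mathbb Z^m$ we have
$$\chi(\phi)/d=\exp\big(-q(\phi)/2+O(|\phi|^4)\big)$$
for a positive definite rational quadratic form $q$. Weyl's integration formula and Laplace's method give the asymptotic value
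$$\frac{n^{-g/2}}{|W|\,(2\pi)^m}\int_{\mathbb R^m}\prod_{\alpha>0}\alpha(\phi)^2\,e^{-q(\phi)/2}\,d\phi ,$$
where $W$ is the Weyl group and $\alpha$ runs over the positive roots. The last integral is a positive rational multiple of $(2\pi)^{m/2}(\det q)^{-1/2}$. ∎

### 5.2. Codimensions

For unital algebras, the existence of the constant below is due to Berele and Regev [BR08, Ber08]. We need its arithmetic form, and give an independent argument which covers all cases.

**Theorem 5.4.** *Let $\mathcal V$ have exponent $d\ge1$. Then $c_n(\mathcal V)\sim\gamma\,n^\tau d^n$ with $\tau\in\frac12\mathbb Z$ and*
$$\gamma=\sum_Ea_E\,\pi^{-\operatorname{rk}E/2}.$$
*The sum runs over a nonempty finite set of $d$-dimensional superalgebras occurring in $\mathcal V$, and the $a_E$ are positive algebraic numbers.*

*Proof.* A piece of type $(k',l')$ is a quotient of the tensor product of $T_E$ with a finite dimensional $H$-module. It therefore has polynomial growth. By the formulas of Cauchy and Littlewood–Richardson, it also has the following property.

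$(\ast)$ Its constituents $(\alpha,\beta)$ have boundedly many cells below row $k'$ of $\alpha$ and below row $l'$ of $\beta$.

*Step 1: the shapes which matter.* Apply Theorem 3.5 to $V=\mathbb C^{h|h}$. If $m_\lambda\neq0$, then $F(V)$ contains $(\alpha,\beta)$ at least $m_\lambda$ times, where $\alpha$ consists of the first $h$ rows of $\lambda$ and $\beta'$ of the remaining rows. So $m_\lambda$ is polynomially bounded. By $(\ast)$, there is an $s$ such that every such $\lambda$ has at most $s$ cells outside its first $k$ rows and $l$ columns, for some $k+l=d$.

Call $\lambda\vdash n$ *central of type $(k,l)$* if, in addition, the lengths of these rows and columns are within $n^{2/3}$ of $n/d$. For large $n$ the type is unique. We can bound $f^\lambda$ by $n^s$ times a multinomial coefficient. Hence, up to negligible terms,
$$d^{-n}c_n=\sum_{k+l=d}b_n^{k,l},\qquad b_n^{k,l}=d^{-n}\sum_{\lambda\text{ central of type }(k,l)}m_\lambda f^\lambda .$$

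*Step 2: a weighted count.* Fix $(k,l)$, and put $r=d+s$ and $V=\mathbb C^{r|l}$. Consider an irreducible $H$-module $(\alpha,\beta)$ of degree $n$. If
$$\alpha=(\mu_1,\dots,\mu_k,\ \kappa_1+l,\dots,\kappa_{r-k}+l)$$
for a partition $\kappa$ with $|\kappa|\le s$, put
$$W(\alpha,\beta)=4^{-kl}\,\frac{f^\kappa}{|\kappa|!}\Big(\frac nd\Big)^{|\kappa|}p(\mu,\beta).$$
Otherwise put $W(\alpha,\beta)=0$. Extend $W$ linearly to characters, and let
$$\Sigma_n=W(F(V)_n)=\sum_{\lambda\vdash n}m_\lambda W(hs_\lambda).$$

Only constituents with $(\mu,\beta)$ central matter. If such a constituent appears in $hs_\lambda$, then $\lambda\supseteq\beta'$. So Theorem 2.9(2) applies to $\lambda$, and shows that $\lambda$ is central of type $(k,l)$ up to a bounded shift.

Conversely, let $\lambda$ be central of type $(k,l)$, and let $(\alpha,\beta)$ be as in Theorem 2.9(2). Then $\kappa$ is the part of $\lambda$ outside its first $k$ rows and $l$ columns. We split the hook lengths of $\lambda$ into three groups.

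- The $kl$ cells in the corner have hook lengths asymptotic to $2n/d$.
- The cells of $\kappa$ contribute the hook product of $\kappa$.
- The remaining cells form two partitions. They contribute the hook products of these partitions, up to a factor $1+o(1)$.

The two partitions differ from $\mu$ and $\beta$ by constant shifts, which do not change $\Delta$. The hook formula and (5.1) thus give
$$d^{-n}f^\lambda\sim2^{kl}\,W(\alpha,\beta).$$

Now expand $\prod(1+y_j/x_i)$ in Theorem 2.9(2). By Weyl's character formula, each monomial contributes zero or, up to sign, an irreducible character at bounded distance from $(\alpha,\beta)$. No straightening mixes the first $k$ rows of $\alpha$ with the others.

The $2^{kl}$ monomials which involve no $x_i$ with $i>k$ preserve $\kappa$. If the gap of $(\mu,\beta)$ is large, they need no straightening. All other monomials decrease $|\kappa|$ or give $W=0$, so they contribute $O(W(\alpha,\beta)/n)$. Also, $(\alpha,\beta)$ itself is a constituent of $hs_\lambda$. By (5.1), we conclude:

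$(\ast\ast)$ The quotient $W(hs_\lambda)/(d^{-n}f^\lambda)$ is bounded above and below. It tends to $1$ as $n$ and the gap of $(\mu,\beta)$ tend to infinity.

*Step 3: summing over pieces.* Apply Theorem 3.5 to $V=\mathbb C^{r|l}$. A piece of type $(k',l')\ne(k,l)$ has $k'<k$ or $l'<l$, because $k'+l'\le d$. By $(\ast)$, it contributes negligibly to $\Sigma_n$.

For a piece $N$ of type $(k,l)$, split $N^U$ according to rows $k+1,\dots,r$ of $\alpha$. The summands are $T_E^U$-modules to which Proposition 5.2 applies. Together with Proposition 3.4, this gives
$$\Sigma_n=(1+o(1))\sum_jq_j\,n^{s_j}u_n(E_j)+\text{negligible}.\tag{5.2}$$
The sum is finite and possibly empty. Here $q_j\in\mathbb Q_{>0}$, $s_j\in\mathbb N$, and each $E_j$ has type $(k,l)$ and occurs in $\mathcal V$.

Proposition 5.2 also shows that, for every $C$, the constituents of gap less than $C$ contribute $o(\Sigma_n)$, up to negligible terms. By $(\ast\ast)$, it follows that $b_n^{k,l}=(1+o(1))\Sigma_n$ up to negligible terms.

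Finally, sum (5.2) over all $(k,l)$. The total sum is nonempty by Theorem 2.7(3). Insert Corollary 5.3 and retain the terms with the largest power of $n$. ∎

## 6. Classification

### 6.1. Detecting the rank

Let $P,P'\in\{M_{2,0},M_{1,1}\}$, and let $X$ be a simple graded $(P,P')$-bimodule. The superalgebra $\left(\begin{smallmatrix}P&X\\0&P'\end{smallmatrix}\right)$ consists of the block upper triangular $4\times4$ matrices, with homogeneous matrix units. By [GZ03], its Grassmann envelope has T-ideal $\mathrm{Id}(\mathcal G(P))\,\mathrm{Id}(\mathcal G(P'))$.

We call these superalgebras, together with $M_{3,0}$ and $M_{2,1}$, the *models*. Up to PI-equivalence, their Grassmann envelopes are the members of $\mathcal F_1$.

**Lemma 6.1.** *Let $e\in\{0,1\}$.*

1. *If $\mathcal V$ contains no member of $\mathcal F_e$, then every $E$ occurring in $\mathcal V$ has rank at most $e$.*
2. *Suppose $\mathcal V$ is generated by $\mathcal G(B_1),\dots,\mathcal G(B_p)$, where the $B_i$ are finite dimensional and $\operatorname{rk}E_i\le e$. Then $\mathcal V$ contains no member of $\mathcal F_e$.*

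*Proof.* (1) Let $B=E\oplus J$ be basic. A simple component of positive rank contains $M_{2,0}$ or $M_{1,1}$. One of rank at least two contains $M_{3,0}$ or $M_{2,1}$.

It remains to treat two components $E',E''$ of rank one. By Lemma 2.6, we may assume $E'JE''\ne0$. Choose unital graded subalgebras $P\subseteq E'$ and $P'\subseteq E''$ as above, and a simple graded sub-bimodule $X\subseteq E'JE''$. Then $P+X+P'$ is a model.

(2) Suppose $\mathcal G(B)\in\mathcal V$ with $B$ finite dimensional, and take $B_i'$ as in Lemma 2.10. If $e=0$, the commutator ideals of the $B_i'$ are nilpotent. The same then holds for $B$, which excludes $M_{2,0}$ and $M_{1,1}$.

Let $e=1$, and suppose $B$ is a model. Choose even polynomials $w_1,w_2,w_3$ in the commutator ideal which take the values $e_{11},e_{22},e_{33}$ at a common substitution in $B$. For a new even variable $x$ put
$$\Theta=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\;w_1x^{\sigma(1)}\otimes w_2x^{\sigma(2)}\otimes w_3x^{\sigma(3)} .$$
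For any even $x\in E_i$, the components of $x,x^2,x^3$ in $E_i^{\rm nc}$ are linearly dependent, by Remark 2.4. So $\Theta$ vanishes in $E_i^{\otimes3}$. Hence $\Theta^N$ vanishes in every $(B_i')^{\otimes3}$ for large $N$.

Write $\Theta^N=\sum a\otimes a'\otimes a''$. Then $\sum a\,y_1\,a'\,y_2\,a''$ is an identity of every $B'_i$, and hence of $B$. But at $x=e_{11}+2e_{22}+3e_{33}$, $y_1=e_{12}$ and $y_2=e_{23}$, it takes the value $\det(i^j)_{i,j\le3}^{\,N}\,e_{13}\neq0$. ∎

**Lemma 6.2.** *Let $\mathcal V$ be generated by $\mathcal G(B_1),\dots,\mathcal G(B_p)$ with $B_i$ finite dimensional. If $E\neq0$ occurs in $\mathcal V$ and $\dim E\ge\dim E_i$ for all $i$, then $E\cong E_i$ for some $i$.*

*Proof.* Let $B=E\oplus J$ be basic of type $(k,l)$ with $\mathcal G(B)\in\mathcal V$, and take $B_i'$ as in Lemma 2.10. Choose $V$ such that some $\rho\colon\mathbb C\langle V\rangle\to E$ is surjective.

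Let $\mathfrak a_E$ be the kernel of the map onto $T_E$ from the polynomial ring in symbols $t(w)$, where $w$ runs over the even words. It is a prime ideal. Let $\phi$ lie in $\mathfrak a_{E_i}$ for all $E_i$ of type $(k,l)$.

Take an $m$-Kemer polynomial $g$ which is not an identity of $B$, in variables disjoint from $V$. Pair its small sets into $X_1,\dots,X_m$. Let $\phi^j$ be the operator obtained from $\phi$ by replacing $t(w)$ with $\delta_w^{X_j}$, ordering the factors arbitrarily. Put $g'=\phi^1\cdots\phi^mg$.

On $B_i'$, the operator $\phi^j$ acts on $\Lambda^k(B_i')_0\otimes\Lambda^l(B'_i)_1$. The quotient $\Lambda^k(E_i)_0\otimes\Lambda^l(E_i)_1$ is zero unless $E_i$ has type $(k,l)$. In that case it is a line, on which $\phi^j$ acts by $\phi=0$. So every $X_j$ receives a radical element, and $g'$ is an identity of all $B_i'$ when $m$ is large.

On $B$ we have $g'=\phi^mg$ by Lemma 2.6, with the traces evaluated in $E$. Thus $\phi\in\mathfrak a_E$. Since $\mathfrak a_E$ is prime, it contains some $\mathfrak a_{E_i}$. By Lemma 3.2(1), some map $\rho'$ to $E_i$ has the same traces as $\rho$. By Lemma 3.2(2), $E$ is a quotient of $\operatorname{im}\rho'\subseteq E_i$. Comparing dimensions gives $E\cong E_i$. ∎

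### 6.2. The main theorem

We use Flajolet's description of the coefficients of an algebraic series over $\mathbb Q$ which is not a polynomial [Fla87, Theorem D]. They have the form
$$\frac{\beta^nn^\tau}{\Gamma(\tau+1)}\Big(\sum_iC_i\omega_i^n+o(1)\Big),$$
where $\tau\in\mathbb Q\setminus\{-1,-2,\dots\}$, the numbers $\beta>0$, $C_i\ne0$ and $\omega_i$ are algebraic, and the $\omega_i$ are distinct of modulus one.

If the coefficients are asymptotic to $\gamma\,n^\tau d^n$, then averaging over $n$ shows that $\gamma\,\Gamma(\tau+1)$ is algebraic. For $\tau\in\frac12\mathbb Z$, this means that $\gamma$ or $\gamma\sqrt\pi$ is algebraic. For a rational series, $\tau$ is an integer and $\gamma$ is algebraic.

**Theorem 6.3.** *The series $c(\mathcal V,z)$ is rational if and only if $\mathcal V$ contains no member of $\mathcal F_0$. It is algebraic if and only if $\mathcal V$ contains no member of $\mathcal F_1$.*

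*Proof.* Call a series *$0$-good* if it is rational and *$1$-good* if it is algebraic. If $\mathcal V$ contains no member of $\mathcal F_e$, then $c(\mathcal V,z)$ is $e$-good by Lemma 6.1(1) and Theorem 4.4.

Conversely, suppose $\mathcal V$ contains a member of $\mathcal F_e$. Choose basic $B_i$ as in Theorem 2.7(2). Let $\mathcal V'$ be generated by those $\mathcal G(B_i)$ with $\operatorname{rk}E_i\le e$, and $\mathcal V''$ by the others. By Lemma 6.1(2), the second family is nonempty, and neither $\mathcal V'$ nor $\mathcal V'\cap\mathcal V''$ contains a member of $\mathcal F_e$. The series of these two varieties are therefore $e$-good.

The T-ideal of $\mathcal V$ is the intersection of those of $\mathcal V'$ and $\mathcal V''$, so
$$c(\mathcal V,z)=c(\mathcal V',z)+c(\mathcal V'',z)-c(\mathcal V'\cap\mathcal V'',z).$$
It thus suffices to show that $c(\mathcal V'',z)$ is not $e$-good.

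Apply Theorem 5.4 to $\mathcal V''$. By Lemma 6.2, every $E$ in the formula for $\gamma$ has rank greater than $e$. Hence
$$\gamma=\sum_{m>e}a_m\,\pi^{-m/2}$$
is a finite sum with algebraic $a_m\ge0$, not all zero. Since $\pi$ is transcendental, $\gamma$ is not algebraic. If $e=1$, then neither is $\gamma\sqrt\pi$. By Flajolet's theorem, $c(\mathcal V'',z)$ is not $e$-good. ∎

**Corollary 6.4.**

1. *The codimension series of $M_k$ and of $M_k(\mathcal G)$ are algebraic precisely for $k\le2$. That of $M_{a,b}(\mathcal G)$ is algebraic precisely for $a+b\le2$.*
2. *Suppose $\mathrm{Id}(A)=\mathrm{Id}(A_1)\cdots\mathrm{Id}(A_m)$, where at least two of the $A_i$ are $M_2$ or $\mathcal G\otimes\mathcal G$. Then $c(A,z)$ is not algebraic.*

*Proof.* The algebras in (1) are PI-equivalent to the Grassmann envelopes of $M_{k,0}$, $Q(k)$ and $M_{a,b}$. In the stated ranges, Lemma 6.1(2) applies. Outside them, these superalgebras contain $M_{3,0}$ or $M_{2,1}$.

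For (2), recall that $\mathcal G\otimes\mathcal G$ is PI-equivalent to $M_{1,1}(\mathcal G)$ [Kem91]. So $\mathrm{Id}(A)\subseteq\mathrm{Id}(P)\,\mathrm{Id}(P')$ for some $P,P'\in\mathcal F_0$. ∎
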